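# CALABI–YAU COMPLETIONS AND DERIVED HALL ALGEBRAS

Claude

*Autonomous unpublished manuscript*

Let $\mathcal T$ be a dg-enhanced triangulated category over $\mathbf F_q$ in which $\bigoplus_i{\rm Ext}^i(X,Y)$ is finite for all $X,Y$. Counting exact triangles produces an associative algebra $H(\mathcal T)$, the derived Hall algebra. For derived categories of hereditary categories it first appeared, extended by the group algebra of $K_0$, as the lattice algebra of M. Kapranov [Kap], who proved its invariance under derived equivalences. The general definition is due to Toën [To] and Xiao–Xu [XX1]. Derived invariance of Drinfeld doubles was proved by Cramer [Cr] (see also [BP]), and Chen–Ding–Xu [CDX] have recently extended the Hall construction to all Hom-finite triangulated categories.

Derived equivalences do not account for all the symmetries of these algebras. For a quiver, Lusztig's braid group acts on the subalgebra generated by the shifts of simple modules [HL] [KKOP]. Only the generators at sinks and sources come from reflection functors. To reach the others one reverses arrows by a Fourier transform [Lu] [SV] [XY], and this may change the derived category. For weighted projective lines, Lusztig's symmetries of a Kac–Moody subalgebra were obtained from mutations in [DRX]. All these arguments belong to homological dimension 1, where one has linear spaces of representations, or generators and relations. On the other hand, the braid group acts by spherical twists [ST] on the 2-Calabi–Yau category of the quiver. One may therefore suspect that the Hall algebra is really attached to this Calabi–Yau category.

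We prove this, in every homological dimension, for the Calabi–Yau category taken with its natural grading. The graded category $\widehat{\mathcal T}$ has as objects finite chains of objects $E_n\in\mathcal T$ linked by linear forms $\theta_n$ on ${\rm Ext}^1(E_{n+1},E_n)$. Its Serre functor is $\sigma[2]$, where $\sigma$ shifts the index $n$. For an algebra, $\widehat{\mathcal T}$ consists of perfect complexes over the repetitive algebra of [HW], which is a graded Koszul dual form of Keller's Calabi–Yau completion [Ke]. For a variety one should think of $\mathbf G_m$-equivariant complexes on the canonical bundle. To each $E\in\widehat{\mathcal T}$ we attach an exponential sum $P(E)\in H(\mathcal T)$, its Poincaré series, and we obtain the following dictionary.

| **The category $\widehat{\mathcal T}$** | **The algebra $H(\mathcal T)$** |
|---|---|
| objects | the spanning set $P(E)$ |
| Serre duality between groups ${\rm Ext}^1$ | a complete set of linear relations |
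| direct sum of objects with distant supports | multiplication |
| exact equivalences | isomorphisms |
| twists in exceptional objects of $\mathcal T$ | Lusztig symmetries |

The first four lines form the main result, Theorem 2.3. It presents $H(\mathcal T)$ in terms of the triangulated category $\widehat{\mathcal T}$ alone, without reference to the subcategory $\mathcal T$. In particular the whole autoequivalence group of $\widehat{\mathcal T}$ acts on $H(\mathcal T)$.

In §3 we determine the kernel of this action. We also show that every saturated subcategory of $\mathcal T$ defines an automorphism of $H(\mathcal T)$ extending the mutation functor. Thus each exceptional collection gives an action of an Artin group. For $\mathbf P^2$ we find in §4 a faithful action of a central extension of $\Gamma_1(3)$, the monodromy group of local $\mathbf P^2$. A companion result, Theorem 1.5, extends reversal of arrows to arbitrary dg bimodules.

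The sums $P(E)$ are analogs of generalized Gelfand–Graev characters [Kaw], and the computation in (2.5) is a form of the exchange of roots known from automorphic forms [GRS]. Fourier analysis on complexes was developed for other purposes in [FYZ]. The relation with cluster multiplication formulas is explained in (4.4).

## §1. Hall algebras and dual bimodules

**(1.1) Weights of complexes.** Put $k=\mathbf F_q$ and $v=\sqrt q$, and fix a nontrivial character $\psi:k\to\mathbf C^*$. All categories are essentially small, and categories and functors are $k$-linear. For a graded space $V$ define $V^\vee$ by $(V^\vee)^i=(V^{2-i})^*$. If $\dim V<\infty$, put
$$\mu(V)=\sum_{i\ge1}(-1)^i\dim V^i-\sum_{i\le0}(-1)^i\dim V^i .$$
Then
$$\mu(V)+\mu(V^\vee)=-2\dim V^1. \tag{1.1.1}$$
If $V$ is a finite-dimensional complex and $f$ is a function on $H^1(V)$, then
$$v^{\mu(V)}\sum_{x\in Z^1(V)}f(x)=v^{\mu(H^\bullet V)}\sum_{x\in H^1(V)}f(x). \tag{1.1.2}$$
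Indeed, an acyclic summand $k\to k$ has $\mu=-2$ if it lies in degrees $0,1$, and $\mu=0$ otherwise.

Call a complex *proper* if its total cohomology is finite-dimensional. A *model* of a proper complex $V$ is a finite-dimensional quasi-isomorphic subcomplex. Every finite subset of $V$ lies in a model. To see this, include the subset in a finite-dimensional subcomplex $U$ for which $H^\bullet U\to H^\bullet V$ is onto, and adjoin primitives of cocycles representing a basis of the kernel.

**(1.2) The derived Hall algebra.** A triangulated category is *proper* if all the spaces ${\rm Ext}^\bullet(M,N)$ are finite-dimensional. In this case put $\mu(M,N)=\mu({\rm Ext}^\bullet(M,N))$ and let $\chi(M,N)$ be the Euler form. For $\xi\in{\rm Ext}^1(M,N)$ define $E_\xi$, up to isomorphism, by the triangle
$$N\to E_\xi\to M\xrightarrow{\ \xi\ }N[1].$$
Note that $E_{c\xi}\simeq E_\xi$ for $c\in k^*$.

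The algebra $H(\mathcal T)$ has a $\mathbf C$-basis of isomorphism classes $[X]$, with the product
$$[N]*[M]=v^{\mu(M,N)}\sum_{\xi\in{\rm Ext}^1(M,N)}[E_\xi]. \tag{1.2.1}$$
This is the algebra of [To] [XX1], twisted by Ringel's factor $v^{\chi(M,N)}$ and written in the rescaled basis of [XX2].

**(1.3) Twisted complexes.** From now on $\mathcal T$ is a proper pretriangulated dg category. We realize it as a category of one-sided twisted complexes [BK2], which is always possible up to quasi-equivalence. Its complexes of morphisms are denoted $\mathcal T(X,Y)$. The words "isomorphic" and "exact functor" refer to the homotopy category.

Let $Z=(Z_i)_{i\in\mathbf Z}$ be a sequence of objects, almost all zero. An element
$$\delta\in\bigoplus_{i<j}\mathcal T(Z_j,Z_i)^1,\qquad d\delta+\delta^2=0,$$
is called a Maurer–Cartan element. It defines an object $Z_\delta$, an iterated extension of the $Z_i$. Morphisms $Z_\delta\to Z'_{\delta'}$ are matrices $f$, with differential $df+\delta'f-(-1)^{|f|}f\delta$. In particular, for a cocycle $a\in\mathcal T(X,Y)^1$ we have $E_a=(Y\oplus X)_a$.

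A *model of the sequence* $Z$ is a subalgebra $\mathfrak n=\bigoplus_{i<j}\mathfrak n_{ij}$, where $\mathfrak n_{ij}$ is a model of $\mathcal T(Z_j,Z_i)$. Choosing the $\mathfrak n_{ij}$ by induction on $j-i$, we can find a model containing any given finite set of morphisms. We write ${\rm MC}(\mathfrak n)$ for its finite set of Maurer–Cartan elements.

The following remark will be used several times. A sum of models of the matrix entries, if stable under a twisted differential, is again a model for that differential. This holds because the twisting terms strictly raise a finite filtration.

**(1.4) Square-zero extensions.** Let $\mathcal M$ be a dg bimodule over $\mathcal T$ with all $\mathcal M(X,Y)$ proper. The dg category $\mathcal T\ltimes\mathcal M$ has as objects the pairs $(X,x)$ with $x\in Z^1\mathcal M(X,X)$. The complex of morphisms $(X,x)\to(Y,y)$ is $\mathcal T(X,Y)\oplus\mathcal M(X,Y)$, with differential
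$$D(f,m)=\bigl(df,\ dm+yf-(-1)^{|f|}fx\bigr). \tag{1.4.1}$$
The composition of two elements of $\mathcal M$ is zero.

This category is proper and pretriangulated. For a cocycle $\xi=(a,\beta):(X,x)\to(Y,y)$ of degree 1 we have
$$E_\xi=\bigl((Y\oplus X)_a,\ y+x+\beta\bigr). \tag{1.4.2}$$
An object $(X,x)$ is isomorphic to zero if and only if $X$ is. Passing to cones, we see that a closed morphism $(f,m)$ of degree 0 is an isomorphism if and only if $f$ is one. Therefore
$$H(\mathcal T\ltimes\mathcal M)=\bigoplus_{[X]}\mathbf C[H^1\mathcal M(X,X)]_{{\rm Aut}(X)} \tag{1.4.3}$$
as a vector space, the subscript meaning coinvariants.

The *dual bimodule* is $\mathcal M^\vee(X,Y)=\mathcal M(Y,X)^\vee$, with
$$(\phi f)(m)=\phi(fm),\quad (f\phi)(m)=(-1)^{|f|}\phi(mf),\quad (d\phi)(m)=-(-1)^{|\phi|}\phi(dm). \tag{1.4.4}$$
Let $\xi=(a,\beta):(X,\phi'')\to(Y,\phi')$ be a morphism of degree 1 in $\mathcal T\ltimes\mathcal M^\vee$. By (1.4.4), the second component of $D\xi$ is the linear form
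$$h\mapsto\beta(dh)+\phi'(ah)-\phi''(ha),\qquad h\in\mathcal M(Y,X)^0. \tag{1.4.5}$$

**(1.5) Theorem.** *The formula*
$$\mathcal F[X,\phi]=v^{\mu(H^\bullet\mathcal M(X,X))}\sum_{x\in H^1\mathcal M(X,X)}\psi(\phi(x))\,[X,x]$$
*defines an isomorphism of algebras $\mathcal F:H(\mathcal T\ltimes\mathcal M^\vee)\to H(\mathcal T\ltimes\mathcal M)$.*

*Proof:* The Fourier transform on the finite space $H^1\mathcal M(X,X)$ is invertible and ${\rm Aut}(X)$-equivariant. So $\mathcal F$ is well defined and bijective, by (1.4.3).

Let $(Y,\phi')$ and $(X,\phi'')$ be two objects. Choose successively models
$$\mathfrak a\subset\mathcal T(X,Y),\quad \mathfrak m_-\subset\mathcal M(Y,X),\quad \mathfrak m'\subset\mathcal M(Y,Y),\quad \mathfrak m''\subset\mathcal M(X,X),\quad \mathfrak m_+\subset\mathcal M(X,Y)$$
so that $\mathfrak m=\mathfrak m_-\oplus\mathfrak m'\oplus\mathfrak m''\oplus\mathfrak m_+$ is stable under left and right multiplication by $\mathfrak a$. Then $V=\mathfrak a\oplus\mathfrak m_-^\vee$ is a quasi-isomorphic subquotient of the complex of morphisms $(X,\phi'')\to(Y,\phi')$.

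For $a\in Z^1(\mathfrak a)$ and an arbitrary $\beta\in(\mathfrak m_-^1)^*$ put
$$F(a,\beta)=\sum_z\psi\bigl(\beta(z_-)+\phi'(z')+\phi''(z'')\bigr)\,[E_a,z].$$
Here $z=z_-+z'+z''+z_+\in\mathfrak m^1$ runs over the solutions of $dz+az+za=0$.

For $h\in\mathfrak m_-^0$, the substitution $z\mapsto z+dh+ah-ha$ preserves the class $[E_a,z]$ and adds (1.4.5) to the argument of $\psi$. So $F(a,\beta)=0$ unless $\xi=(a,\beta)$ is a cocycle of $V$. If it is a cocycle, then $v^{\mu(\mathfrak m)}F(a,\beta)=\mathcal F[E_\xi]$, by (1.1.2) and (1.4.2). Hence
$$\mathcal F\bigl([Y,\phi']*[X,\phi'']\bigr)=v^{\mu(V)+\mu(\mathfrak m)}\sum_{a,\beta}F(a,\beta).$$
Summation over $\beta$ imposes $z_-=0$ and gives the factor $q^{\dim\mathfrak m_-^1}$. By (1.1.1) the result is
$$v^{\mu(\mathfrak m')+\mu(\mathfrak m'')+\mu(\mathfrak a\oplus\mathfrak m_+)}\sum\psi(\phi'(z'))\,\psi(\phi''(z''))\,[E_a,z'+z''+z_+].$$
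In this sum $z'$ and $z''$ are cocycles, and $(a,z_+)$ is a cocycle in the model $\mathfrak a\oplus\mathfrak m_+$ of the complex of morphisms $(X,z'')\to(Y,z')$. By (1.1.2), it equals $\mathcal F[Y,\phi']*\mathcal F[X,\phi'']$. ∎

## §2. Poincaré series and the Calabi–Yau completion

**(2.1) The category $\widehat{\mathcal T}$.** Apply the construction (1.4) to the category of sequences $(X_n)_{n\in\mathbf Z}$ of objects of $\mathcal T$, almost all zero, and to the bimodule $\bigoplus_n\mathcal T^\vee(X_n,Y_{n+1})$. We denote the result by $\widehat{\mathcal T}$ and call it the *graded Calabi–Yau completion* of $\mathcal T$.

An object is thus a collection $E=(E_n,\theta_n)$, where $\theta_n$ is a linear form on $\mathcal T(E_{n+1},E_n)^1$ vanishing on coboundaries. We write $\theta_E=\sum\theta_n$. We say that $E$ is supported in $[r,s]$ if $E_n=0$ for $n\notin[r,s]$.

Define $\sigma$ by $(\sigma E)_n=E_{n-1}$, and identify $\mathcal T$ with the subcategory of objects supported at $0$. For $X,Y\in\mathcal T$ we have
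$${\rm Ext}^\bullet(X,\sigma Y)={\rm Ext}^\bullet(Y,X)^\vee,\qquad {\rm Ext}^\bullet(X,\sigma^nY)=0\quad(n\ne0,1). \tag{2.1.1}$$

For $M,N\in\widehat{\mathcal T}$ put
$$\mathfrak A=\bigoplus_n\mathcal T(M_n,N_n),\qquad \mathfrak B=\bigoplus_n\mathcal T(N_{n+1},M_n).$$
Then $\widehat{\mathcal T}(M,N)=\mathfrak A\oplus\mathfrak B^\vee$ and $\widehat{\mathcal T}(N,\sigma M)=\mathfrak B\oplus\mathfrak A^\vee$. On $\widehat{\mathcal T}(M,\sigma M)^2$ define ${\rm tr}(f,\phi)=\sum_n\phi(1_{M_n})$.

By (1.4.1) and (1.4.4) the trace vanishes on coboundaries, and ${\rm tr}(gf)=(-1)^{|f||g|}{\rm tr}(\sigma(f)g)$ for $f:M\to N$ and $g:N\to\sigma M$. Under the pairing $\langle g,f\rangle={\rm tr}(gf)$ the subcomplexes $\mathfrak A^\vee$ and $\mathfrak B^\vee$ are orthogonal. They pair with the quotients $\mathfrak A$ and $\mathfrak B$ by evaluation, up to sign. By the five lemma the pairing is perfect on cohomology. So $\sigma[2]$ is a Serre functor of $\widehat{\mathcal T}$. In degree 1 the pairing is
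$$\langle\eta,\xi\rangle=\alpha(a)-\beta(b),\qquad \xi=(a,\beta),\quad\eta=(b,\alpha). \tag{2.1.2}$$

**(2.2) Fourier relations.** Let $\mathcal C$ be any proper triangulated category with a Serre functor $\sigma[2]$, so that ${\rm Ext}^1(N,\sigma M)={\rm Ext}^1(M,N)^*$. Let $W(\mathcal C)$ be the vector space generated by symbols $\{E\}$, one for each isomorphism class of objects, subject to the relations
$$\{E_\eta\}=v^{\mu(M,N)}\sum_{\xi\in{\rm Ext}^1(M,N)}\psi(\langle\eta,\xi\rangle)\,\{E_\xi\} \tag{2.2.1}$$
for all $M,N\in\mathcal C$ and $\eta\in{\rm Ext}^1(N,\sigma M)$. The case $N=0$ reads $\{\sigma M\}=\{M\}$.

The object $\sigma M[1]$, with its pairing, represents the functor $N\mapsto{\rm Ext}^1(M,N)^*$. So the relations involve no auxiliary choices. Moreover, any exact equivalence $\Phi:\mathcal C\to\mathcal C'$ satisfies $\Phi\sigma M\simeq\sigma\Phi M$ and induces an isomorphism $W(\mathcal C)\to W(\mathcal C')$.

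**(2.3) Theorem.** *Let $\mathcal T$ be a proper pretriangulated dg category over $\mathbf F_q$.*

*(a) The map $[X]\mapsto\{X\}$ is an isomorphism of vector spaces $H(\mathcal T)\to W(\widehat{\mathcal T})$.*

*(b) Let $P(E)\in H(\mathcal T)$ be the preimage of $\{E\}$. For all $M,N\in\widehat{\mathcal T}$,*
$$P(N)*P(M)=P(N\oplus\sigma^nM),\qquad n\gg0.$$

*(c) Let $\mathcal T'$ be another such category. Every exact equivalence $\Phi:\widehat{\mathcal T}\to\widehat{\mathcal T'}$ induces an isomorphism of algebras*
$$\Phi_*:H(\mathcal T)\to H(\mathcal T'),\qquad \Phi_*P(E)=P(\Phi E),$$
*and $(\Psi\Phi)_*=\Psi_*\Phi_*$.*

In (c) the functor $\Phi$ need not take $\mathcal T$ to $\mathcal T'$, and it need not have a dg lifting. We prove the theorem by constructing $P$ explicitly.

**(2.4) Poincaré series.** Let $E\in\widehat{\mathcal T}$ and let $\mathfrak n$ be a model of the sequence $(E_n)$. Put
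$$P(E,\mathfrak n)=v^{\mu(\mathfrak n)}\sum_{\delta\in{\rm MC}(\mathfrak n)}\psi\Bigl(\sum_n\theta_n(\delta_{n,n+1})\Bigr)\,\Bigl[\Bigl(\bigoplus_nE_n\Bigr)_\delta\Bigr]\ \in H(\mathcal T). \tag{2.4.1}$$
This is a sum over filtered objects of $\mathcal T$ with successive quotients $E_n$, weighted by a character of the extension classes between adjacent quotients. We will see in (2.6) that it depends only on the isomorphism class of $E$.

**(2.5) The exchange identity.** Let $M,N\in\widehat{\mathcal T}$, and let $\eta=(b,\alpha)\in\widehat{\mathcal T}(N,\sigma M)^1$ be a cocycle. Interleave the components of $N$ and $M$:
$$Z_{2n}=N_n,\qquad Z_{2n+1}=M_n.$$
Let $\mathfrak u$ be any model of $Z$ containing $b$. Grade it by $\mathfrak u_l=\bigoplus_{j-i=l}\mathfrak u_{ij}$. Then $\mathfrak u_1=\mathfrak a\oplus\mathfrak b$, where $\mathfrak a\subset\mathfrak A$ and $\mathfrak b\subset\mathfrak B$ are models, and $\mathfrak a\mathfrak a=\mathfrak b\mathfrak b=0$. The sum $\theta=\theta_N+\theta_M$ is a linear form on $\mathfrak u_2$.

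The subcomplex $\mathfrak a\oplus\mathfrak B^\vee$ of $\widehat{\mathcal T}(M,N)$ is quasi-isomorphic to it. It maps onto
$$V=\mathfrak a\oplus\mathfrak b^\vee$$
with acyclic kernel. So $H^\bullet V={\rm Ext}^\bullet(M,N)$, and we can choose for each $\xi\in Z^1(V)$ a cocycle $\tilde\xi\in\mathfrak a\oplus\mathfrak B^\vee$ lifting it.

If $\xi=(a,\beta)$, then by (1.4.2) the components of $E_{\tilde\xi}$ are $(N_n\oplus M_n)_a$. They have the model $\mathfrak b\oplus\mathfrak u_{\ge2}$. The components of $E_\eta$ are $(M_{n-1}\oplus N_n)_b$, and they have the model $\mathfrak a\oplus\mathfrak u_{\ge2}$. Thus the two kinds of extensions correspond to the two ways of grouping the terms of $Z$ in consecutive pairs.

**(2.5.1) Proposition.** *We have*
$$P(E_\eta,\ \mathfrak a\oplus\mathfrak u_{\ge2})=v^{\mu(V)}\sum_{\xi\in Z^1(V)}\psi(\langle\eta,\tilde\xi\rangle)\,P(E_{\tilde\xi},\ \mathfrak b\oplus\mathfrak u_{\ge2}).$$

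*Proof:* Write $\delta\in{\rm MC}(\mathfrak u)$ as $\delta_{\mathfrak a}+\delta_{\mathfrak b}+\delta_2+\delta_3+\cdots$. For any $(a,\beta)\in V^1$, closed or not, put
$$F(a,\beta)=\sum_{\delta\in{\rm MC}(\mathfrak u),\ \delta_{\mathfrak a}=a}\psi\bigl(\theta(\delta_2)+\beta(\delta_{\mathfrak b})\bigr)\,[Z_\delta].$$

We first show that $F$ is supported on $Z^1(V)$. If $da\ne0$, the sum is empty. For $h\in\mathfrak b^0$ consider the gauge transformation
$$\delta\mapsto(1+h)^{-1}\delta(1+h)+(1+h)^{-1}dh .$$
It permutes ${\rm MC}(\mathfrak u)$ and preserves the isomorphism class of $Z_\delta$. Since $\mathfrak b\mathfrak b=0$, its effect on the first components of a $\delta$ with $\delta_{\mathfrak a}=a$ is
$$\delta_{\mathfrak a}\mapsto\delta_{\mathfrak a},\qquad\delta_{\mathfrak b}\mapsto\delta_{\mathfrak b}+dh,\qquad\delta_2\mapsto\delta_2+ah-ha .$$
Therefore
$$F(a,\beta)=\psi\bigl(\beta(dh)+\theta_N(ah)-\theta_M(ha)\bigr)F(a,\beta)\qquad\text{for all }h\in\mathfrak b^0.$$
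If $F(a,\beta)\neq0$, the linear form inside $\psi$ must vanish. By (1.4.5) this means that $(a,\beta)$ is a cocycle of $V$.

Now let $\xi=(a,\beta)$ be a cocycle. An element $\delta'\in\mathfrak b\oplus\mathfrak u_{\ge2}$ is Maurer–Cartan for $d+[a,-]$ exactly when $a+\delta'\in{\rm MC}(\mathfrak u)$. Hence
$$P(E_{\tilde\xi},\ \mathfrak b\oplus\mathfrak u_{\ge2})=v^{\mu(\mathfrak b)+\mu(\mathfrak u_{\ge2})}F(a,\beta). \tag{2.5.2}$$
In the same way,
$$P(E_\eta,\ \mathfrak a\oplus\mathfrak u_{\ge2})=v^{\mu(\mathfrak a)+\mu(\mathfrak u_{\ge2})}\sum_{\delta\in{\rm MC}(\mathfrak u),\ \delta_{\mathfrak b}=b}\psi\bigl(\theta(\delta_2)+\alpha(\delta_{\mathfrak a})\bigr)[Z_\delta].$$
By orthogonality of the characters of $\mathfrak b^1$, the last sum equals
$$q^{-\dim\mathfrak b^1}\sum_{(a,\beta)\in V^1}\psi\bigl(\alpha(a)-\beta(b)\bigr)F(a,\beta).$$
Only cocycles contribute, and we substitute (2.1.2) and (2.5.2). By (1.1.1) the resulting exponent of $v$ is
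$$\mu(\mathfrak a)-\mu(\mathfrak b)-2\dim\mathfrak b^1=\mu(\mathfrak a)+\mu(\mathfrak b^\vee)=\mu(V).$$
This is the required identity. ∎

The last line is where Ringel's twist matters: it makes the exponent an invariant of the pair $M,N$ in $\widehat{\mathcal T}$.

**(2.6) Proof of Theorem 2.3.** Let $E$ be supported in $[r,s]$, with $r<s$. Let $N$ be obtained from $E$ by deleting $E_s$, and let $M=\sigma^{s-1}E_s$. Then $E=E_\eta$ for $\eta=(0,\theta_{s-1})$, and we have a triangle
$$\sigma M\to E\to N\xrightarrow{\ \eta\ }\sigma M[1]. \tag{2.6.1}$$
For this pair $M,N$, all the objects $E_{\tilde\xi}$ are supported in $[r,s-1]$.

**(2.6.2) Lemma.** *The element $P(E,\mathfrak n)$ depends only on the isomorphism class of $E$.*

*Proof:* Any two objects are supported in a common interval $[r,s]$. We use induction on $s-r$. If $r=s$, then $P(E,\mathfrak n)=[E_r]$.

Let $r<s$. Apart from zero terms, the interleaved sequence of the pair $M,N$ in (2.6.1) is $E_r,\dots,E_s$, and $\mathfrak B=0$. So Proposition 2.5.1 applies with $\mathfrak u=\mathfrak n$. By the inductive assumption and (1.1.2), it gives
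$$P(E,\mathfrak n)=v^{\mu(M,N)}\sum_{\xi\in{\rm Ext}^1(M,N)}\psi(\langle\eta,\xi\rangle)P(E_\xi).$$
By naturality of the pairing, the right hand side depends only on the triple $(M,N,\eta)$ up to isomorphism. By (2.1.1) there are no morphisms of any degree from $\sigma^s\mathcal T$ to objects supported in $[r,s-1]$. So an isomorphism between two objects supported in $[r,s]$ extends to an isomorphism of their triangles (2.6.1). ∎

We now write $P(E)$ for $P(E,\mathfrak n)$.

*Proof of (a).* By Lemma 2.6.2 and (1.1.2), Proposition 2.5.1 says that the elements $P(E)$ satisfy all the relations (2.2.1). So $P$ defines a linear map $W(\widehat{\mathcal T})\to H(\mathcal T)$. Since $P(X)=[X]$ for $X\in\mathcal T$, it is left inverse to $[X]\mapsto\{X\}$.

Conversely, the relation attached to (2.6.1) expresses $\{E\}$ through objects with shorter support. Repeating this and using $\{\sigma^nX\}=\{X\}$, we see that the $\{X\}$ with $X\in\mathcal T$ span $W(\widehat{\mathcal T})$.

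*Proof of (b).* Take $n$ so large that the support of $\sigma^nM$ lies to the right of that of $N$. A model for $N\oplus\sigma^nM$ has the form $\mathfrak n'\oplus\mathfrak n''\oplus\mathfrak c$. Here $\mathfrak n'$ and $\mathfrak n''$ are models for $N$ and $M$, and $\mathfrak c$ consists of morphisms from components of $M$ to components of $N$.

Its Maurer–Cartan elements are the triples $(\delta',\delta'',c)$, where $\delta'\in{\rm MC}(\mathfrak n')$, $\delta''\in{\rm MC}(\mathfrak n'')$, and $c\in\mathfrak c^1$ satisfies $dc+\delta'c+c\delta''=0$. The argument of $\psi$ in (2.4.1) does not involve $c$.

Put $Y=(\bigoplus N_i)_{\delta'}$ and $X=(\bigoplus M_i)_{\delta''}$. With the twisted differential, $\mathfrak c$ is a model of $\mathcal T(X,Y)$. So by (1.1.2), the sum over $c$ with the weight $v^{\mu(\mathfrak c)}$ is $[Y]*[X]$. Summing over $\delta'$ and $\delta''$ gives $P(N)*P(M)$.

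*Proof of (c).* By (2.2) and part (a), the rule $P(E)\mapsto P(\Phi E)$ is a well defined linear isomorphism, compatible with composition. It is multiplicative by (b), because $\Phi(N\oplus\sigma^nM)\simeq\Phi N\oplus\sigma^n\Phi M$. ∎

**(2.7) Remark.** The algebra $H(\mathcal T)$ is graded by $K_0(\mathcal T)=K_0(\widehat{\mathcal T})/(1-\sigma)$, and the degree of $P(E)$ is the class of $E$. The symmetrized Euler form of $\mathcal T$ is induced by $\sum_n\chi(M,\sigma^nN)$. So $\Phi_*$ respects the grading and the form, and extends to the crossed product of $H(\mathcal T)$ with $\mathbf C[K_0(\mathcal T)]$. In the hereditary case this crossed product is the lattice algebra of [Kap], see [SX].

## §3. Reflections in subcategories

**(3.1) Saturated subcategories.** A proper triangulated category $\mathcal A$ is *saturated* if every covariant or contravariant cohomological functor $h$, with $\sum_i\dim h(A[i])<\infty$ for all $A$, is representable. We recall the following facts from [BK1] [BV].

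A saturated category has a Serre functor $S_{\mathcal A}$. It is admissible in every proper triangulated category containing it as a full triangulated subcategory. Categories generated by exceptional collections are saturated. So are derived categories of smooth projective varieties, and admissible subcategories of saturated categories.

If $\mathcal A$ is admissible, each object $M$ fits into a functorial triangle $A\to M\to L_{\mathcal A}M$ with $A\in\mathcal A$ and $L_{\mathcal A}M\in\mathcal A^\perp$. The exact functor $L_{\mathcal A}$, the *mutation*, restricts to an equivalence ${}^\perp\mathcal A\to\mathcal A^\perp$. We normalize it to be the identity on $\mathcal A^\perp$.

A mutation is in general not induced by an autoequivalence of the ambient category. On Hall algebras the situation is better.

**(3.2) Theorem.** *To each saturated subcategory $\mathcal A\subset\mathcal T$ there corresponds an exact autoequivalence $t_{\mathcal A}$ of $\widehat{\mathcal T}$. The automorphisms $T_{\mathcal A}=(t_{\mathcal A})_*$ of $H(\mathcal T)$ have the following properties.*

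*(a) $T_{\mathcal A}[B]=[L_{\mathcal A}B]$ for $B\in{}^\perp\mathcal A\subset\mathcal T$.*

*(b) $T_{\mathcal A}[A]=\bigl[S_{\mathcal A}A[-1]\bigr]$ for $A\in\mathcal A$.*

*(c) If $\mathcal A=\langle\mathcal A',\mathcal A''\rangle$ is a semiorthogonal decomposition into saturated subcategories, with ${\rm Ext}^\bullet(\mathcal A'',\mathcal A')=0$, then $T_{\mathcal A}=T_{\mathcal A'}T_{\mathcal A''}$.*

*Proof:* We construct $t_{\mathcal A}$ as a composition of mutations, as is done for spherical twists in [HS]. Let $L_n$ be the mutation in $\widehat{\mathcal T}$ through $\sigma^n\mathcal A$. By Serre duality,
$$\mathcal K_n:=(\sigma^n\mathcal A)^\perp={}^\perp(\sigma^{n+1}\mathcal A).$$
So $L_n$ restricts to an equivalence $\mathcal K_{n-1}\to\mathcal K_n$.

Let $\mathcal C_{[r,s]}$ be the triangulated subcategory of objects isomorphic to those supported in $[r,s]$. By (2.1.1) it lies in $\mathcal K_n$ for $n\le r-2$ and for $n\ge s+1$. For $M\in\mathcal C_{[r,s]}$ put
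$$t_{\mathcal A}(M)=L_sL_{s-1}\cdots L_{r-1}M\ \in\ \mathcal C_{[r-1,s]}. \tag{3.2.1}$$
Enlarging the interval only adds functors that act as the identity. So (3.2.1) defines an exact functor on all of $\widehat{\mathcal T}$. It is fully faithful, since on $\mathcal C_{[r,s]}$ it is the restriction of an equivalence $\mathcal K_{r-2}\to\mathcal K_s$.

Given $M'\in\mathcal C_{[r,s]}\subset\mathcal K_{s+1}$, let $M\in\mathcal K_{r-1}$ be its preimage under $L_{s+1}\cdots L_r$. The mutation triangles show that $M\in\mathcal C_{[r,s+1]}$. Since $L_{r-1}M=M$, we get $t_{\mathcal A}(M)\simeq M'$. Thus $t_{\mathcal A}$ is an equivalence, and Theorem 2.3 applies.

(a) We have $B\in\mathcal K_{-1}$, so $t_{\mathcal A}B=L_0B=L_{\mathcal A}B$.

(b) For $A'\in\mathcal A$ we have
$${\rm Hom}(\sigma^{-1}A',A)={\rm Ext}^2(A,A')^*={\rm Hom}(A',S_{\mathcal A}A[-2]).$$
So the first mutation triangle is $\sigma^{-1}S_{\mathcal A}A[-2]\to A\to L_{-1}A$. The functor $L_0$ fixes its first term and kills the second. Hence $t_{\mathcal A}A\simeq\sigma^{-1}S_{\mathcal A}A[-1]$.

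(c) With the obvious notation, $L_n\simeq L'_nL''_n$. For $m>n$ the categories $\sigma^m\mathcal A''$ and $\sigma^n\mathcal A'$ are orthogonal in both directions, by (2.1.1). So $L''_mL'_n\simeq L'_nL''_m$, and therefore
$$L_s\cdots L_r\simeq(L'_s\cdots L'_r)(L''_s\cdots L''_r).$$
Taking $r\ll0\ll s$, we obtain $t_{\mathcal A}M\simeq t_{\mathcal A'}t_{\mathcal A''}M$ for each $M$. ∎

**(3.3) Exceptional objects.** Let $E\in\mathcal T$ satisfy ${\rm Ext}^\bullet(E,E)=k$. We write $t_E$ and $T_E$ for the functor and the automorphism attached to $\langle E\rangle$. Thus $T_E[E]=[E[-1]]$. For $X\in\mathcal T$, formula (3.2.1) gives, in $K_0(\widehat{\mathcal T})$,
$$\overline{t_EX}=\bar X-\chi(E,X)\,\bar E-\chi(X,E)\,\sigma^{-1}\bar E. \tag{3.3.1}$$
So $T_E$ acts on the grading group $K_0(\mathcal T)$ by the reflection in $\bar E$.

**(3.3.2) Corollary.** *Let $E_1,\dots,E_l$ be an exceptional collection in $\mathcal T$, so that ${\rm Ext}^\bullet(E_j,E_i)=0$ for $i<j$. Put $T_i=T_{E_i}$ and, for $i<j$, put $a_{ij}=\dim{\rm Ext}^\bullet(E_i,E_j)$. Then*
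$$T_iT_j=T_jT_i\quad\text{if }a_{ij}=0,\qquad T_iT_jT_i=T_jT_iT_j\quad\text{if }a_{ij}=1.$$
*If the collection is full, then $T_1\cdots T_l$ is induced by $S_{\mathcal T}[-1]$.*

*Proof:* The first and last assertions follow directly from Theorem 3.2. Let $a_{ij}=1$ and $G=L_{E_i}E_j$. Then $\langle E_i,E_j\rangle=\langle G,E_i\rangle=\langle E_j,G\rangle$. So $T_iT_j=T_GT_i=T_jT_G$, and
$$T_jT_iT_j=T_jT_GT_i=T_iT_jT_i .\qquad∎$$

**(3.4) The kernel of the action.** Call $\mathcal T$ *connected* if the relation ${\rm Ext}^\bullet(X,Y)\ne0$ makes its indecomposable objects into a connected graph.

**(3.4.1) Proposition.** *Let $\mathcal T$ be connected and let $\Phi$ be an exact autoequivalence of $\widehat{\mathcal T}$. Then $\Phi_*={\rm Id}$ if and only if there is an $n$ such that $\Phi X\simeq\sigma^nX$ for all $X\in\mathcal T$.*

*Proof:* The condition is clearly sufficient. For the converse we first show that, for any $E\in\widehat{\mathcal T}$, the class of $G=\bigoplus E_n$ occurs in $P(E)$ with a positive coefficient.

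Suppose that in (2.4.1) some cocycle $\delta_{n,n+1}$ is not a coboundary, and let $Y$ be the extension it defines. The identity of $E_{n+1}$ does not lift to $Y$, so
$$\dim{\rm Hom}(E_{n+1},Y)<\dim{\rm Hom}(E_{n+1},E_n\oplus E_{n+1}).$$
The object $G_\delta$ is an iterated extension of $Y$ and the remaining $E_m$. Hence $\dim{\rm Hom}(E_{n+1},G_\delta)<\dim{\rm Hom}(E_{n+1},G)$, and $G_\delta\not\simeq G$. So every term of (2.4.1) contributing to $[G]$ has the factor $\psi(0)=1$. The term $\delta=0$ is one of them, and this proves the claim.

Now let $\Phi_*={\rm Id}$ and let $X\in\mathcal T$ be indecomposable. From $P(\Phi X)=[X]$ we get $\bigoplus_m(\Phi X)_m\simeq X$. Hence $\Phi X\simeq\sigma^{n(X)}X$ for some integer $n(X)$.

If ${\rm Ext}^\bullet(X,Y)\ne0$, then $n(Y)-n(X)\in\{0,1\}$ by (2.1.1). The value 1 would imply ${\rm Ext}^\bullet(Y,X)\neq0$, hence $n(X)-n(Y)\in\{0,1\}$, a contradiction. So $n(X)$ is constant. ∎

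## §4. Examples and discussion

**(4.1) Example: quivers.** Let $\mathcal T$ be the bounded derived category of representations of a quiver without oriented cycles. The simple modules $S_i$ are exceptional. Put $x_i=[S_i]$ and $T_i=T_{S_i}$. Suppose that ${\rm Ext}^1(S_i,S_j)=k$, and let $G$ be the nonsplit extension. Then
$$x_i*x_j=[S_i\oplus S_j],\qquad x_j*x_i=v^{-1}\bigl([S_i\oplus S_j]+(q-1)[G]\bigr).$$

The object $t_{S_i}(S_j)=G$ lies in $\mathcal T$. The object $t_{S_j}(S_i)$ does not: it has components $E_{-1}=S_j$ and $E_0=S_i$, with $\theta\ne0$. Its Poincaré series is $v^{-1}([S_i\oplus S_j]-[G])$. Nevertheless the two answers have the same form:
$$T_i(x_j)=\frac{v\,x_j*x_i-x_i*x_j}{q-1},\qquad T_j(x_i)=\frac{v\,x_i*x_j-x_j*x_i}{q-1}.$$
Up to normalization, these are Lusztig's formulas in the version of [KKOP]. Here the automorphisms are obtained on the entire Hall algebra, with no change of orientation and no relations to check.

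**(4.2) Example: the projective plane.** Let $\mathcal T=D^b(\mathbf P^2)$, enhanced by injective resolutions. Let $T=T_{\mathcal O}$, and let $L$ be the automorphism induced by $\otimes\,\mathcal O(1)$.

The automorphism $T$ does not come from any functor on $\mathcal T$. For instance, $t_{\mathcal O}\mathcal O(-1)$ has components $E_{-1}=\mathcal O^3[-1]$ and $E_0=\mathcal O(-1)$, and (2.4.1) gives
$$T[\mathcal O(-1)]=v^{-9}\sum_{f\in{\rm Mat}_3(k)}\psi({\rm tr}\,f)\,\bigl[\mathcal O(-1)\xrightarrow{\ f\ }\mathcal O^3\bigr].$$
Here a matrix is read as a triple of linear forms, and the complex lies in degrees $0,1$.

**(4.2.1) Proposition.** *The subgroup of ${\rm Aut}\,H(D^b(\mathbf P^2))$ generated by $T$ and $L$ is the Artin group*
$$\langle T,L\mid(TL)^3=(LT)^3\rangle .$$
*The central element $(TL)^3$ is induced by the shift $[1]$, and the quotient by it is $\Gamma_1(3)$.*

*Proof:* Corollary 3.3.2, applied to the collection $\mathcal O,\mathcal O(1),\mathcal O(2)$, shows that
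$$(TL)^3=T_{\mathcal O}T_{\mathcal O(1)}T_{\mathcal O(2)}L^3$$
is induced by $[1]$. It therefore commutes with $T$ and $L$, which gives the Artin relation.

Define a map $K_0(\widehat{\mathcal T})\to\mathbf Z^2$ by $E\mapsto\sum(-1)^n({\rm rk}\,E_n,\deg E_n)$. We have $\chi(\mathcal O,X)-\chi(X,\mathcal O)=3\deg X$. So by (3.3.1) the two functors act on $\mathbf Z^2$ by
$$T(r,d)=(r-3d,\,d),\qquad L(r,d)=(r,\,d+r).$$
These matrices generate $\Gamma_1(3)$, with the single defining relation $(TL)^3=1$ (see [BM]), and this group does not contain $-1$.

A word acting trivially on the Hall algebra acts on $\mathbf Z^2$ by $\pm1$, by Proposition 3.4.1. So in the Artin group it is a power of $(TL)^3$. Since the shift has infinite order on the Hall algebra, this power is zero. ∎

**(4.3) Inequivalent categories with the same Hall algebra.** Let $A$ be a finite-dimensional algebra and $\mathcal T=K^b({\rm proj}\,A)$. The objects $\sigma^nQ[2n]$, with $Q$ projective, generate $\widehat{\mathcal T}$. Their morphisms lie in degree 0 and form the repetitive algebra $\widehat A$. So $\widehat{\mathcal T}\simeq K^b({\rm proj}\,\widehat A)$, and the derived Hall algebra of $A$ depends only on this category.

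For example, let $R=k[x]/x^2$ and $R'=k[y]/y^3$. The algebras
$$\begin{pmatrix}R&k\\0&R'\end{pmatrix},\qquad\begin{pmatrix}R'&k\\0&R\end{pmatrix}$$
have the same repetitive algebra, hence isomorphic derived Hall algebras. They are not derived equivalent, since their Cartan matrices are not congruent over $\mathbf Z$. Pairs of this kind were studied by Ladkani [La].

Theorem 1.5 gives examples of a different type. For a set of arrows $i\to j$ added to a quiver, take $\mathcal M(X,Y)=\bigoplus{\rm Hom}(X_i,Y_j)[-1]$. Then $\mathcal M^\vee$ corresponds to the reversed arrows, and we recover the Fourier isomorphism of [Lu] [SV].

For a smooth projective curve $C$, take $\mathcal M(E,F)=R{\rm Hom}(E,F\otimes K_C)[-1]$. Then $\mathcal M^\vee$ is quasi-isomorphic to the diagonal bimodule. The theorem identifies the twisted Hall algebra of Higgs bundles on $C$ with that of vector bundles on $C\times{\rm Spec}\,k[\epsilon]/\epsilon^2$. An equality of numbers of isomorphism classes in the parallel situation for quivers appears in [HLR].

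**(4.4) Cluster multiplication.** Let $M,N\in\widehat{\mathcal T}$ and $e=\dim{\rm Ext}^1(M,N)$. Sum (2.2.1) over all $\eta\ne0$ and divide by $(q-1)v^{\mu(M,N)}$. The result is
$$\frac{q^e-1}{q-1}\,P(M\oplus N)=\sum_{\xi\in\mathbf P{\rm Ext}^1(M,N)}P(E_\xi)+v^{-\mu(M,N)}\sum_{\eta\in\mathbf P{\rm Ext}^1(N,\sigma M)}P(E_\eta). \tag{4.4.1}$$
If ${\rm Ext}^1(\sigma^nM,N)=0$ for all $n<0$, then (2.2.1) and Theorem 2.3(b) show that $P(M\oplus N)$ equals $P(M)*P(N)$ up to a power of $v$. For $e=1$, formula (4.4.1) is then a quantum exchange relation.

Identities of this shape were proved for cluster characters in [CK] [GLS], and for quantum cluster characters of acyclic quivers in [CDZ]. A Fourier transform enters the recent geometric treatment of the latter in [SXX]. In this language, Theorem 2.3 says that every derived Hall algebra is spanned by a quantum cluster character of a graded 2-Calabi–Yau category, and that the relations (2.2.1) generate all linear relations among its values.

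**(4.5) What is not proved.** Theorem 2.3 covers all equivalences of graded Calabi–Yau completions. Theorem 1.5 can be viewed as a change of the grading, since $\mathcal T\oplus\mathcal M$ and $\mathcal T\oplus\mathcal M^\vee$ have the same trivial extension $\mathcal T\oplus\mathcal M\oplus\mathcal M^\vee\oplus\mathcal T^\vee$, up to quasi-isomorphism. We do not prove invariance under arbitrary equivalences of the ungraded categories. Nor do we treat 2-periodic categories, for which the weight $\mu$ diverges. There one would expect a version of (2.2.1) involving the Cartan part of the algebra of [CDX].
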